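\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\subheading}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\eps}{\epsilon}
\newcommand{\alloc}{\mathrm{alloc}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rebuild}{\textsc{Rebuild}}

\title{Cost-Oblivious Storage Reallocation\\ with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A storage reallocator keeps a changing set of objects in a short prefix of the address space, and may move objects to do so. Moving an object of size $w$ costs $f(w)$, where $f$ is monotone and subadditive. The reallocator is \defn{cost oblivious} if it is never told $f$. Bender, Farach-Colton, Fekete, Fineman, and Gilbert gave a cost-oblivious reallocator whose footprint is within a factor $1+\eps$ of optimal and whose moves cost $O((1/\eps)\log(1/\eps))$ times the allocation cost.

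This paper improves that ratio exponentially, to $O(\log^8(1/\eps))$. The algorithm is deterministic, and the bound does not depend on the number or the sizes of the objects. When the volume never exceeds $M$, a second, randomized, cost-oblivious algorithm wastes no space at all and has expected ratio $O(\log^2M)$. For linear costs it gives amortized expected overhead $O(\log^2(1/\eps))$ at load factor $1-\eps$. The best previous bound in that case, due to Jin, was $O(\log^4(1/\eps)(\log\log(1/\eps))^2)$.
\end{abstract}

\section{Introduction}

A storage system that never moves its objects has to tolerate a great deal of empty space. In the worst case, the address range that it uses exceeds the peak volume of its data by a logarithmic factor~\cite{Robson,BCFKKW}. A system that can move objects can close the holes left by deletions. The question is then how much moving it takes to keep the waste below an $\eps$ fraction.

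\subheading{Cost-oblivious reallocation}
The price of a move depends on the medium. It may be proportional to the size of the object, independent of it, or somewhere in between. Bender, Farach-Colton, Fekete, Fineman, and Gilbert~\cite{BFFFG} showed that one algorithm can serve all of these cost functions at once, with overhead $O((1/\eps)\log(1/\eps))$. Later work brought the overhead down to a polylogarithm of $1/\eps$, but only for linear costs, and with randomization~\cite{Kuszmaul,FKSW,Jin}. We show that neither restriction is needed.

\subheading{Formalization}
We use the model of~\cite{BFFFG}. An online sequence of requests inserts and deletes objects of positive integer size. After each request, the reallocator assigns disjoint intervals of addresses to the live objects. The \defn{volume} $V$ is the total size of the live objects, and the \defn{footprint} is the largest address in use. A request costs $f(w)$ for every object of size $w$ whose address differs before and after the request. The function $f$ is positive, nondecreasing, and \defn{subadditive}, meaning that $f(x+y)\le f(x)+f(y)$.

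The \defn{allocation cost} of a sequence, written $\alloc$, is the sum of $f(w)$ over all its insertions. A reallocator is \defn{$(a,b)$-competitive} if its footprint is always at most $aV$ and, for every such $f$ and every sequence, its total cost is at most $b\cdot\alloc$. It is \defn{cost oblivious} if its behavior does not depend on $f$. For randomized algorithms the sequence is fixed in advance and the cost is bounded in expectation. Logarithms are binary, and $x^+=\max(x,0)$.

\subheading{Results}
We prove the following.
\begin{itemize}
\item There is a deterministic cost-oblivious reallocator that is $(1+\eps,\,O(\log^8(1/\eps)))$-competitive (Theorem~\ref{thm:main}). It makes no assumption about the request sequence.
\item If the volume never exceeds a known bound $M$, there is a randomized cost-oblivious reallocator that is $(1,\,O(\log^2M))$-competitive. A deterministic one is $(1,\,O(\log^3M\log\log M))$-competitive (Theorem~\ref{thm:bounded}).
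\item For linear costs, a memory with load factor $1-\eps$ can be managed with amortized expected overhead $O(\log^2(1/\eps))$, whatever the object sizes (Corollary~\ref{cor:linear}).
\end{itemize}
These results do not determine the optimal ratio, for which the best known lower bound is $\Omega(\log(1/\eps))$~\cite{FKSW}. All our bounds are amortized and count only moves, not computation. We do not treat the nonoverlapping and checkpointing constraints also considered in~\cite{BFFFG}.

\subheading{Related work}
We describe the closest results and the ideas we borrow.

\smallskip\noindent\emph{Cost-oblivious reallocation.}
The main theorem of~\cite{BFFFG} gives, for $0<\eps\le1/2$, a deterministic cost-oblivious reallocator that is $(1+\eps,\,O((1/\eps)\log(1/\eps)))$-competitive. We know of no earlier improvement for general subadditive costs. We use the case $\eps=1/2$ as a subroutine and call it the \defn{loose reallocator}. It is $(3/2,O(1))$-competitive.

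\smallskip\noindent\emph{Linear costs.}
For $f(w)=w$ in a memory of size $M$ with load factor $1-\eps$, Kuszmaul~\cite{Kuszmaul} obtained expected overhead $O(\log(1/\eps))$ for objects of size at most $\eps^4M$. Farach-Colton, Kuszmaul, Sheffield, and Westover~\cite{FKSW} obtained $\widetilde O(\eps^{-1/2})$ for all sizes by keeping substitutes for deleted objects in geometrically growing levels. Jin~\cite{Jin} combined these levels with bundles of equal volume, found by a sunflower argument of Erd\H{o}s and S\'ark\"ozy~\cite{ES}. His overhead is $O(\log^4(1/\eps)(\log\log(1/\eps))^2)$, and it is $O(\log^4M(\log\log M)^2)$ if the memory may be full. These bounds hold in expectation for each request, which is a stronger form of guarantee than ours. Our Lemma~\ref{lem:ladder} is an adaptation of Jin's construction to one size class and a flexible rebuild schedule.

\smallskip\noindent\emph{Other related work.}
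The graded thresholds in Section~\ref{sec:rows} descend from sparse tables~\cite{IKR}. The lazy sorting in Section~\ref{sec:stack} resembles quickheaps~\cite{NP}, and Section~\ref{sec:pieces} uses the logarithmic method~\cite{BS}. Section~\ref{sec:bounded} uses multiplicative weights~\cite{AHK} and the submodularity of the entropy of sums~\cite{Madiman}.

\section{Footprint Minimization}\label{sec:general}

This section proves the bound that holds for all request sequences.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1/2$, there is a deterministic cost-oblivious reallocator that is $(1+\eps,\,O(\log^8(1/\eps)))$-competitive.
\end{theorem}

\subheading{Intuition}
There are two separate difficulties. Objects that are large compared with the footprint leave holes that must be filled almost exactly. However, only $O(\log(1/\eps))$ size classes of such objects interact, and we make each class pay for its own moves.

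Small objects are easy to fit, but they may belong to any number of size classes. The smallest are the most expensive per unit of volume, so requests for larger objects must not keep moving them. A single sorted array protects them, but shifting it costs a factor $1/\eps$. We instead spread the objects of each size over $O(\log(1/\eps))$ sorted rows, where row $m$ holds about a $2^{-m}$ share. A hole in a thick row is absorbed nearby by borrowing from the next row, so only thin rows are shifted over long distances. The rest of the work is to place these structures in one address space.

\subheading{Conventions}
It suffices to achieve footprint $(1+O(\eps))V$ when $\eps=2^{-L}$ and $L$ is a large integer. \defn{Size class} $i$ consists of the sizes in $[2^i,2^{i+1})$. We round each such size up to a multiple of $\eps2^i$. This increases the volume by at most a factor $1+\eps$ and the costs by at most a factor $2$. From now on all sizes are rounded. We allow real addresses, since rounding them down preserves disjointness.

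For a request sequence, let $I(T)$ be the total size of the inserted objects of size at most $T$. The next lemma lets us argue about volumes instead of costs.

\begin{lemma}\label{lem:threshold}
Let $g(w)=\min\{f(u)/u:u=1,\dots,w\}$. Then $g$ is nonincreasing, and $wg(w)\le f(w)\le2wg(w)$. If a finite family of pairs $(\kappa,z)$ satisfies $\sum_{\kappa\le T}z\le\beta I(T)$ for all $T$, then $\sum z\,g(\kappa)\le\beta\cdot\alloc$.
\end{lemma}
\begin{proof}
For $u\le w$ we have $f(w)\le\lceil w/u\rceil f(u)\le2wf(u)/u$. For the last claim, note that on any finite range $g$ is a nonnegative combination of indicator functions of intervals $[1,T]$.
\end{proof}

In particular, suppose that for every $T$ the moves of objects of size at most $T$ have total volume at most $\beta I(T)$. Then all moves together cost at most $2\beta\cdot\alloc$.

\subsection{Overview and Invariants}

We simulate the loose reallocator in order to classify the objects. For $s\ge0$, let $M_s=\eps^{-2s}$ and $\omega_s=\eps^{10}M_s$. An object belongs to \defn{group} $s$ if its simulated interval ends in $(\eps M_s,\eps M_{s+1}]$. It is \defn{fine} if its size is at most $\omega_s$, and \defn{coarse} otherwise. A simulated move counts as a deletion and an insertion.

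The fine objects of group $s$ are divided into a \defn{lower part} and an \defn{upper part}, with no lower object larger than an upper one. A new object joins the upper part if it is at least as large as some object there, and otherwise joins the lower part. While the lower part has volume above $M_s$, we transfer its largest object up. While it has volume below $M_s-2\omega_s$ and the upper part is nonempty, we transfer the smallest upper object down.

\defn{Store} $s$ consists of the lower part of group $s$ and the upper part of group $s-1$. We keep one data structure for each store, and one for the coarse objects of each size class. After each request, these structures receive the net changes to their contents, deletions first.

\begin{invariant}\label{inv:split}
The following hold after every request.
\begin{enumerate}
\item Each size class has fewer than $2\eps^{-11}$ coarse objects.
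\item Store $s$ has volume at most $(1+\eps)M_s$, and its objects have size at most $\omega_s$.
\item If store $s$ is nonempty, then $M_{s-1}=O(\eps V)$ or store $s-1$ has volume at least $(1-\eps)M_{s-1}$.
\end{enumerate}
\end{invariant}

\begin{lemma}\label{lem:split}
Invariant~\ref{inv:split} is maintained. The sequences received by the data structures have total allocation cost $O(\alloc)$.
\end{lemma}
\begin{proof}
The simulated interval of a coarse object of size $w$ ends before $\eps^{-11}w$, which gives (1). Group $s-1$ has volume at most $\eps M_s$, which gives (2). If store $s$ contains an object of group $s$, then $3V/2\ge\eps M_s=M_{s-1}/\eps$. Otherwise the upper part of group $s-1$ is nonempty, so its lower part is nearly full. This gives (3).

The simulation multiplies the allocation cost by $O(1)$. To bound the transfers, fix a group and a threshold $T$, and let $I$ refer to the fine insertions into that group. Let $z$ be the volume of the lower objects of size at most $T$, and consider $(z-M_s+\omega_s)^+$. Only insertions increase it, by at most $I(T)$ in total. An object of size $w\le T$ goes up only when $z>M_s$, and this decreases the quantity by $w$. So for these sizes the upward transfers have volume at most $I(T)$, and the downward transfers have volume at most $2I(T)$. Apply Lemma~\ref{lem:threshold}.
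\end{proof}

\subsection{Keeping Coarse Objects in Ladders}

A \defn{ladder} of height $J$ keeps a set of objects in \defn{levels} $0,\dots,J$, each a sequence of objects without gaps. It serves requests by taking \defn{steps}. A step may exchange objects between levels, but it changes the length of no level other than level $0$. Between steps, the user of the ladder may call $\Rebuild(j)$, which rearranges levels $0,\dots,j$ and touches no others. We say that all of these levels are \defn{rebuilt}.

The user must rebuild level $j$ once $2^j$ steps have passed since it was last rebuilt, and may do so earlier. The ladder has \defn{width} $b$ if, between requests, levels $0,\dots,j$ hold at most $b2^j$ objects for every $j$.

\begin{lemma}\label{lem:ladder}
Let $h\ge2$. For at most $h2^J$ live objects of integer size at most $2^h$, there is a deterministic ladder of height $J$ and width $O((J+1)h\log h)$. Each request takes one step, which moves at most $h$ objects into the levels above $0$ and moves nothing else there.
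\end{lemma}
\begin{proof}
The sunflower lemma of Bell, Chueluecha, and Warnke~\cite{BCW}, which refines~\cite{ALWZ}, states the following for an absolute constant $C$ and all $p,h\ge2$. Any $(Cp\log h)^h$ distinct $h$-element sets include $p$ sets whose pairwise intersections are all equal.

Among $m\ge4Cph\log h$ objects, at least $\binom mh/(h2^h)\ge(m/4h)^h$ subsets of cardinality $h$ have the same volume. Take a sunflower among them and remove its common intersection. This leaves $p$ disjoint nonempty \defn{bundles} with equal volume and equal cardinality, at most $h$. For $p=2^{r+2}$, call such a family a \defn{kind} of \defn{rank} $r$. Each bundle is stored contiguously, and objects in no bundle are stored in level $0$.

$\Rebuild(j)$ dissolves the kinds of rank at most $j$. Then, for $r=j,\dots,1$, it forms kinds of rank $r$ until fewer than $4C2^{r+2}h\log h$ unbundled objects remain. Finally it redistributes the bundles in levels $0,\dots,j$. For each kind and each $r<j$, levels $0,\dots,r$ receive $2^{r+2}$ of these bundles, or all of them if there are fewer.

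An insertion adds the object to level $0$. A deletion of a bundled object dissolves its bundle and sends the surviving members to level $0$. If the bundle was above level $0$, a bundle of the same kind from level $0$ takes its place.

We claim that, for each kind and each $r<J$, levels $0,\dots,r$ contain either all remaining bundles of the kind or at least $2^{r+2}-t$ of them. Here $t\le2^{r+1}$ is the number of steps since level $r+1$ was rebuilt. A step clearly preserves the claim. So does $\Rebuild(j)$, because it has at its disposal either all the bundles or at least $2^{j+1}$. Hence a substitute is always available. Also, a kind of rank $r$ never leaves levels $0,\dots,r$.

Count the objects that are unbundled or in kinds of rank at most $r$. There are $O(2^rh\log h)$ of them after level $r+1$ is rebuilt, and each step adds at most $h$. For $r=J$ the same bound holds by assumption. So the kinds of rank $r$ have $O(2^rh\log h)$ objects when formed. For $j<r$, at most a $2^{j-r}$ fraction of these lie in levels $0,\dots,j$. Summing over $r$ gives the width.
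\end{proof}

We measure the coarse objects of class $i$ in units of $\eps2^i$ and keep them in a ladder with $h=L+1$ and $J=11L$. After its $t$th step we call $\Rebuild(j)$ for the largest $j\le J$ such that $2^j$ divides $t$.

\subsection{Keeping Fine Objects in Sorted Rows}\label{sec:rows}

In this subsection and the next we fix a store, and write $M=M_s$ and $\omega=\omega_s$. The quantities $I(T)$ and $\alloc$ refer to the sequence received by this store. Let $w_1<\dots<w_n$ be all rounded sizes up to $\omega$, so that $\sum_iw_i=O(\omega/\eps)$. Let $v_i$ be the live volume of size $w_i$, and let $v=\sum_iv_i$.

There are $H=6L$ rows. For $1\le m\le H$ we maintain real \defn{imbalances} $a_{i,m}$, initially zero, and we put $a_{i,0}=0$. Define
\[
c_{i,m}=2^{-m-2}v_i,\qquad
x_{i,m}=2^{-m}v_i+a_{i,m}-a_{i,m-1},\qquad
y_m(i)=\sum_{t\le i}x_{t,m}.
\]
Think of $x_{i,m}$ as the space for size $w_i$ in row $m$, and of $c_{i,m}$ as the imbalance that we can tolerate.

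\subheading{Allocating and deallocating}
When a request changes $v_i$ by $\delta$, we subtract $(1-2^{-m})\delta$ from $a_{i,m}$ for every $m$. This leaves every $x_{i,m}$ unchanged. We then reduce the imbalances by sweeps, separately for each $m$.

\subheading{Sweeps}
Fix $m$ and drop it from the notation. For a sign $\sigma=\pm1$ and a threshold $\theta\in\{1/H,2/H,\dots,1\}$, put $e_i=\sigma a_i-\theta c_i$. A \defn{run} is an interval $[i,i')$, where $e_i>0$ and $i'$ is the first later index with $e_i+\dots+e_{i'}\le0$. If there is no such index, then $i'=n+1$. The run is \defn{admissible} if each of its prefixes $K$ satisfies
\[
\sum_{t\in K}e_t^+\ \ge\ \frac1{4H}\sum_{t\in K}c_t .
\]
To \defn{sweep} a run, change the imbalances so that $e_t$ becomes zero throughout the run and the former sum of these $e_t$ is added to $e_{i'}$. If $i'=n+1$, the sum is discarded. We sweep admissible runs, for any $\sigma$ and $\theta$, until none remains.

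\begin{lemma}\label{lem:sweep}
Fix $m$ and $T$, and count only indices $i$ with $w_i\le T$. The total variation of the $a_i$ over time is $O(H)I(T)$. The sum of $c_i$ over all sweeps and all $i$ in the swept run is $O(H^2)I(T)$. Moreover, sweeping terminates, and it leaves $\sum_{i=1}^n(|a_i|-c_i)^+=O(4^{-H})\sum_{i=1}^nc_i$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the sum of $(\sigma a_i-\theta c_i)^+$ over all $\sigma$, all $\theta$, and all counted $i$. Requests increase $\Phi$ by $O(H)I(T)$ in total.

Consider a sweep, say with $\sigma=1$. The counted part of its run is a prefix $K$. Let $E=\sum_Ke_t^+$. Among counted indices, the sweep lowers some $a_t$ to $\theta c_t$, by a total of $E$. It raises others, by a total of at most $E$, and never beyond $\theta c_t$. So the terms of $\Phi$ for $(1,\theta)$ drop by $E$. The terms for larger thresholds and for the opposite sign do not increase. For each smaller threshold, the terms lose $E$ and gain at most $E$. Thus $\Phi$ drops by at least $E$. The variation is at most $2E$, and $\sum_Kc_t\le4HE$ by admissibility. This proves the first two claims. Termination follows by taking $T=\omega$, because all quantities are multiples of $2^{-m-2}/H$.

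Now suppose that no run is admissible. Fix $\sigma$, and let $E_\theta=\sum_{i=1}^n(\sigma a_i-\theta c_i)^+$. We claim that every run $[i,i')$ has $\sum e_t^+\le\sum c_t/(4H)$. If not, let $t^*$ be the last $t\in[i,i']$ that minimizes $\sum_{i\le u<t}(e_u^+-c_u/(4H))$. Then $t^*<i'$, and every nonempty prefix of $[t^*,i')$ satisfies the admissibility inequality strictly. In particular $e_{t^*}>0$, so a run starts at $t^*$. That run lies within $[t^*,i')$, because $\sum_{i\le u<t^*}e_u\ge0$. So it is admissible, a contradiction.

On the other hand, $\sum e_t>0$ on a run, so the run contributes at least $\sum c_t/H$ to $E_{\theta-1/H}$. Going from left to right, we can cover all indices with $e_t>0$ by disjoint runs. Hence $E_\theta\le E_{\theta-1/H}/4$. It follows that $E_1\le4^{-H}E_0\le4^{-H}(E_1+\sum_ic_i)$, which gives the last claim.
\end{proof}

\subheading{Layout of the rows}
Some imbalances may still exceed their tolerance, so some $x_{i,m}$ may be negative. We correct for this as follows. Let $\bar x_{i,m}$ be defined like $x_{i,m}$, but with every $a_{i,m}$ clipped to $[-c_{i,m},c_{i,m}]$. Then
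\begin{equation}\label{eq:clip}
0\le\bar x_{i,m}\le7c_{i,m},\qquad (1-2^{1-H})v_i\le\sum_m\bar x_{i,m}\le v_i .
\end{equation}
Put
\[
\hat y_m(i)=\max_{0\le t\le i}y_m(t),\qquad
d_{i,m}=\hat y_m(i)-\hat y_m(i-1),\qquad
\lambda_{i,m}=\min(d_{i,m},\bar x_{i,m}).
\]
We maintain integers $u_{i,m}\ge0$ with $\lambda_{i,m}/w_i-2\le u_{i,m}\le\lambda_{i,m}/w_i$, changing them only as far as these inequalities force. Row $m$ has $u_{i,m}$ consecutive \defn{slots} of size $w_i$, ending at address $y_m(i)$. If there are any, then $y_m(i)=\hat y_m(i)$ and they lie in $[\hat y_m(i-1),\hat y_m(i)]$. So the slots of a row are disjoint and sorted by size.

By~\eqref{eq:clip}, there are enough objects to fill all slots. The remaining objects are \defn{spare} and are managed by a copy of the loose reallocator. When sweeping ends, the objects whose slots have moved or vanished become spare, and the vacant slots are filled with spare objects. Each such filling is an \defn{arrival}.

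\begin{lemma}\label{lem:rows}
After each request, the spare objects and the gaps in the rows have total size $O(\eps^6M)$. For every $T$, the arrivals of objects of size at most $T$ have total volume $O(L^3)I(T)$.
\end{lemma}
\begin{proof}
In each row, $0\le d_i\le x_i^+$ and $\sum d_i\ge\sum x_i$. Hence $\sum(x_i^+-d_i)\le\sum(-x_i)^+$. Since $\bar x_i\ge0$, this gives $\sum|d_i-\bar x_i|\le2\sum|x_i-\bar x_i|$. Summed over all rows, the right side is $O(4^{-H}M)$ by Lemma~\ref{lem:sweep}. Rounding to whole slots loses at most $2H\sum w_i=O(L\eps^9M)$. The first claim now follows from~\eqref{eq:clip}.

For the second claim, count only sizes up to $T$. Arrivals have three causes. Replacing deleted objects accounts for volume at most $I(T)$.

Slots of size $w_i$ in row $m$ move only when $y_m(i)$ changes, that is, when $i$ lies in a run swept for $m$ or for $m-1$. Their volume is at most $7c_{i,m}$. By Lemma~\ref{lem:sweep}, this accounts for $O(H^2)I(T)$ per row.

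Finally, $u_{i,m}$ may increase. Each increment lowers $(\lambda_{i,m}-(u_{i,m}+1)w_i)^+$ by $w_i$, and each decrement leaves it at zero. So the new slots have volume at most the total variation of the $\lambda_{i,m}$. In a fixed row, $d_i=(\min_{t<i}(x_{t+1}+\dots+x_i))^+$ is nondecreasing in each $x_t$, and raising one $x_t$ by $\eta$ raises $d_1+\dots+d_i=\hat y(i)$ by at most $\eta$. So the counted $d_i$ have no more total variation than the counted $x_i$. Both $x$ and $\bar x$ are Lipschitz in the volumes and imbalances. By Lemma~\ref{lem:sweep}, this cause accounts for $O(H)I(T)$ per row.
\end{proof}

\subsection{Merging the Rows into One Stack}\label{sec:stack}

Let $P=\eps^4M$. \defn{Page} $q$ of a row consists of the objects that start in $[qP,(q+1)P)$. It fits in a \defn{frame} of length $P+\omega$. The spare objects and pages $0$ and $1$ of every row are kept in the \defn{base}, a region of length $\eps^3M$. The other pages are kept in a stack of frames.

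\subheading{Registering pages}
After each request, every nonempty page $q\ge2$ that is not \defn{registered} becomes so. Its \defn{key} is the smallest size in page $q-1$ at that moment, and its \defn{witnesses} are the objects then in page $q-2$. The registration ends when
\begin{enumerate}
\item[(A)] page $q$ contains an object smaller than its key, or
\item[(B)] every witness has left its slot.
\end{enumerate}
Endings are processed before new registrations. Thus no registered page holds an object smaller than its key.

\subheading{Stacking pages}
If $N$ pages are registered, they occupy frames $1,\dots,N$. We order them by key, breaking ties by time of registration. The binary representation of $N$ divides the frames into dyadic \defn{blocks}, largest first. We maintain that all pages in a block precede, in key order, all pages in later blocks.

To add a page, carry it through the blocks from left to right. Whenever the page in hand precedes the largest page of the block, exchange the two. Push a new frame for the page in hand at the end.

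To remove a page, first \defn{split} the last block repeatedly until it is a single frame. A split swaps misplaced pairs of pages between the two halves of the block, so that the left half gets the smaller pages. Then remove the page and fill its frame with the smallest page of the next block. Continue in this way until the last frame is empty, and pop it.

\begin{lemma}\label{lem:store}
The frames have total length at most $v+\eps^3M$, and an empty store has none. All placements and moves of objects within the store cost $O(L^4)\alloc$. The number of pushes is $O(L^3)\alloc/f(P)$.
\end{lemma}
\begin{proof}
If page $q$ is registered, then page $q-2$ is nonempty. So a row of length $\ell$ has at most $\ell/P+1$ registered pages, and none if it is empty. The first claim follows from Lemma~\ref{lem:rows}.

Fix $T$, and call a page \defn{small} if its key is at most $T$. By Lemma~\ref{lem:rows}, any page that precedes a nonempty page in its row has volume at least $P/2$. Suppose a registration of a small page $q$ ends by (A). Then all objects in page $q-1$ are smaller than the key, so they arrived during the registration. Charge it to those arrivals. Charge every other registration of a small page, ended or not, to the arrivals of its witnesses. Each arrival is charged at most three times, and only sizes up to $T$ are charged. So there are $O(L^3)I(T)/P$ registrations of small pages.

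We next show that small pages move $O(L)$ times per \defn{small update}, meaning an addition or removal of a small page. Apart from splits, an update moves $O(L)$ pages, none of which precedes the updated page. So only splits need attention.

Let $r$ be the number of small pages. Let $\mu(p)$ count those of the $\min(p,r)$ first pages in key order that lie beyond frame $p$. A small update increases $\mu(p)$ by at most $2$. Other updates do not increase it, and neither do splits. A split with midpoint $p$ moves at most $2\mu(p)$ small pages and resets $\mu(p)$ to zero. Only the last block is ever split, so a split involves a small page only if its block contains frame $r$.

Fix a block length $2^j$, and divide time into phases of $2^j$ small updates. During a phase, frame $r$ visits $O(1)$ dyadic blocks of this length. For each of them, the first split in the phase moves at most $2^j$ pages, which we charge to the previous phase. The later splits move $O(1)$ small pages per small update of the phase. In the first phase this also covers the first split, since $\mu$ starts at zero. There are $O(L)$ block lengths.

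Thus small pages are placed or moved $O(L^4)I(T)/P$ times. Moving a page with key $\kappa$ costs at most $2(P+\omega)g(\kappa)$. So Lemma~\ref{lem:threshold} bounds the cost of page moves by $O(L^4)\alloc$. Arrivals and the management of spare objects cost $O(L^3)\alloc$. Finally, each push is a registration, and $Pg(\kappa)\ge Pg(P)\ge f(P)/2$. So Lemma~\ref{lem:threshold} also gives the last claim.
\end{proof}

\subsection{Assembling the Address Space}\label{sec:pieces}

We assign addresses to \defn{pieces}. A piece is a region of fixed length that is created at some time and destroyed later.

\subheading{Placing pieces}
Let $\rho=\eps^{-7}$. A piece has \defn{scale} $z$ if its length is in $[\rho^z,\rho^{z+1})$. It belongs to \defn{zone} $z+1$ if some older live piece has scale $z+1$, and to zone $z$ otherwise. Let $\ell_z$ be the total length of the pieces of scale $z$ in zone $z$. The pieces of zone $z$ are placed consecutively, oldest first, starting at address $\eps\rho^z+\ell_{z-1}$.

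\begin{lemma}\label{lem:pieces}
Suppose that at most $\eps^{-5}$ live pieces have their lengths in any range $[x,2x)$. Then the pieces are disjoint, and the footprint is at most $1+\eps$ times their total length. A piece of scale $z$ moves only when an older piece with scale in $[z-1,z+2]$ is destroyed.
\end{lemma}
\begin{proof}
Let $S_z$ be the total length of the pieces of scale $z$. Then $S_{z-1}\le2\eps^{-5}\rho^z=2\eps^2\rho^{z+1}$. Zone $z$ ends at $\eps\rho^z+S_{z-1}+\ell_z\le\eps\rho^{z+1}+\ell_z$, which proves disjointness. Taking $z$ to be the largest scale present gives the footprint.

The pieces counted in $\ell_{z-1}$ are older than every piece of scale $z$, and hence older than every piece in zone $z$. So the zone and the address of a piece are determined by the older live pieces with scales in the stated range.
\end{proof}

\subheading{Choosing the pieces}
Each nonempty level of a ladder is a piece, from one rebuild of that level to the next.

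Let $s^*$ be the highest nonempty store. The base of every store $s\le s^*$ is a piece. A store $s<s^*$ is \defn{covered}. When a store becomes covered, we retain all its current frames and add a piece called its \defn{cap}, which brings its total length to $(1+2\eps)M_s$. While the store is covered, it uses the retained frames first and takes any further frames from the cap. By Lemma~\ref{lem:store}, there is room. When it stops being covered, we destroy the cap and push or pop frames to reach the number it needs.

List the base, frames, and cap of store $0$, then those of store $1$, and so on up to store $s^*$. This list changes only at its end, so we update it as a stack. From here on, pushes and pops refer to this list. No store has more such pushes than Lemma~\ref{lem:store} allows.

It remains to group frames into pieces. Divide the pushes of each store into \defn{epochs} of $Q=\eps^{-30}$ pushes. After $t$ pushes of an epoch, the binary representation of $t$ divides them into dyadic intervals, largest first. The surviving frames from one interval form a \defn{generation}. A generation of $N$ frames is divided into pieces according to the binary representation of $N$, largest first. Thus a push re-creates the pieces of the last generation, and a pop splits the last piece.

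At the end of an epoch its surviving frames \defn{retire}, from bottom to top. Each becomes a piece by itself until it is popped.

\subheading{Analysis}
A frame changes generation at most $\log Q$ times, and between such changes its piece only splits. So a frame belongs to $O(L^2)$ pieces during its life.

A store has at most $2\eps^{-4}$ frames and $O(L^2)$ pieces other than retired frames. Its pieces have lengths between $\eps^4M_s$ and $2M_s$. The ladder for class $i$ has $O(L)$ pieces, with lengths between $2^i$ and $4\eps^{-11}2^i$. So Lemma~\ref{lem:pieces} applies, and any four consecutive scales contain $O(L^2)$ pieces other than retired frames.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ladders have no gaps. If store $s^*$ has volume $v$, then the pieces of all stores have total length at most
\[
v+2\eps^3M_{s^*}+\sum_{s<s^*}(1+2\eps)M_s\ \le\ v+(1+O(\eps))M_{s^*-1}.
\]
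By Invariant~\ref{inv:split}(3), this exceeds the volume of the fine objects by $O(\eps V)$. So the footprint is $(1+O(\eps))V$.

By Lemma~\ref{lem:pieces}, a piece moves $O(L^2)$ times, not counting moves caused by the pop of an older retired frame. Such extra moves never affect the pieces of stores. Indeed, when a piece of a store is created, all retired frames lie before it in the list, so they outlive it.

Thus each placement of an object within a store leads to $O(L^2\cdot L^2)$ changes of its address. By Lemmas~\ref{lem:split} and~\ref{lem:store}, the fine objects cost $O(L^8)\alloc$.

In a ladder, level $j$ holds $O(2^jL^2\log L)$ objects. It is rebuilt once every $2^j$ requests and is empty before the first such rebuild. Costs within a size class differ by at most a factor $2$. So, apart from the extra moves, the coarse objects cost $O(L^5\log L)\alloc$.

Finally, consider the pop of a retired frame from a store with page length $P$. It moves $O(L^2)$ levels, each with fewer than $2\eps^{-11}$ objects of size at most $2\rho^2P$. By subadditivity, this costs $O(\eps^{-26})f(P)$. At most $2\eps^{-4}$ frames retire per $Q$ pushes, so the extra moves cost $O(f(P))$ per push. By Lemmas~\ref{lem:split} and~\ref{lem:store}, their total is $O(L^3)\alloc$.
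\end{proof}

\section{Footprint Minimization in a Bounded Address Space}\label{sec:bounded}

We now assume that the volume never exceeds a known bound $M\ge4$. In this setting ladders alone suffice, and we can use them much more efficiently. Sizes are not rounded in this section.

\begin{theorem}\label{thm:bounded}
There is a randomized cost-oblivious reallocator with footprint exactly $V$ for which, in each size class, the expected number of moves is $O(\log^2M)$ times the number of insertions. There is a deterministic one with the factor $O(\log^3M\log\log M)$.
\end{theorem}

Since $f$ varies by at most a factor $2$ within a class, these factors are also competitive ratios.

\subheading{Intuition}
There are about $\log M$ ladders, each with about $\log M$ levels. We would like to pay the sum of these two numbers instead of their product. We therefore rebuild many ladders together, at times predicted from their recent activity. A sudden burst of activity defeats the prediction, but a ladder cannot burst at all time scales at once. We then reduce the width of a ladder to $O(\log M)$ by replacing bundles with random samples.

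\subheading{Overview}
Let $\Lambda=\lceil\log(M+1)\rceil$ and $k=\Lambda+1$. At its first insertion, a size class \defn{opens} a ladder of height $0$. A ladder of height $J$ holds at most $\Lambda2^J$ objects. When it would overflow, we \defn{close} it, open one of height $J+1$, and reinsert the objects. This multiplies the number of requests by $O(1)$. Heights are at most $\Lambda$, at most $k$ ladders are open at once, and at most $k^2$ are ever opened.

\subsection{Scheduling the Rebuilds}

Suppose for now that each ladder $a$ has a fixed \defn{price} $\pi_a$, a power of two. Its level $j$ has \defn{weight} $\pi_a2^j$. A call to $\Rebuild(j)$ \defn{charges} the ladder $2^j$ and has \defn{priced cost} $\pi_a2^j$. Let $J_a$ be the height of the ladder, and let $W_a=\pi_a2^{J_a}$.

A clock starts at $0$, and each step of ladder $a$ takes time $\pi_a$. Nothing else takes time. Let $A_a(t,\ell)$ be the time used by $a$ within $(t-2^\ell,t]$. A level of $a$ with weight $u$ is \defn{$\ell$-eligible} at time $t$ if
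\begin{equation}\label{eq:eligible}
u\ \le\ 2^\ell/k+32A_a(t,\ell).
\end{equation}

All levels of all open ladders lie side by side, starting at address $0$. Each level has an integer \defn{tier}, and tiers do not increase from left to right. The levels of each ladder appear in decreasing order.

\subheading{Flushes}
A \defn{flush of order $\ell$} rebuilds the levels of tier at most $\ell$, with one call for each ladder involved. These levels form a suffix of the address space. Each receives as its new tier the least $\ell'\le\ell$ for which it is $\ell'$-eligible, or $\ell+1$ if there is none. The suffix is then laid out again. There are three occasions for a flush.
\begin{enumerate}
\item After a step that occupies $(t,t']$, we make a \defn{scheduled} flush. Its order is the largest $\ell$ such that $(t,t']$ contains a multiple of $2^\ell$.
\item Suppose that after this flush some level $j$ has gone $2^j$ steps without a rebuild. We make a \defn{forced} flush, whose order is the tier of the highest such level.
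\item To open or close ladder $a$, we add or remove its levels during a flush of order $\lceil\log(kW_a)\rceil$.
\end{enumerate}
Every ladder is thus rebuilt in time. In particular, its level $0$ is flushed after each of its steps, so the layout has no gaps.

\begin{lemma}\label{lem:schedule}
Let $T_a$ be the total time used by ladder $a$. The total priced cost is $O(k)\sum_a(T_a+W_a)$.
\end{lemma}
\begin{proof}
Let $t_\ell$ be the time of the last flush of order at least $\ell$, or $0$ if there is none. Every level of tier at most $\ell$ satisfies~\eqref{eq:eligible} at $t=t_\ell$. (A level opened since then has $u\le2^\ell/k$.) Weights within a ladder are geometric, so those levels of ladder $a$ have total weight at most
\begin{equation}\label{eq:weight}
2^{\ell+1}/k+64A_a(t_\ell,\ell).
\end{equation}
Hence a flush of order $\ell$ costs $O(2^\ell)$, and opening or closing $a$ costs $O(kW_a)$.

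A level that receives tier $\ell$ is not $(\ell-1)$-eligible at that time. So a level of weight $u$ and tier $\ell$ has $u/33\le2^\ell<2ku$, and each ladder uses only $O(k)$ different tiers.

\emph{Scheduled flushes.} Fix a ladder $a$ and one of its tiers $\ell$, and let $\tau_a$ be the length of time for which $a$ is open. There are at most $\tau_a/2^\ell+1$ scheduled flushes of order at least $\ell$ in this time. The values of $t_\ell$ just before them lie in different dyadic intervals of length $2^\ell$, so the windows $(t_\ell-2^\ell,t_\ell]$ cover each instant at most twice. By~\eqref{eq:weight}, the levels of $a$ in tier $\ell$ cost $O((\tau_a+2^\ell)/k+T_a)$. Summing over tiers gives $O(\tau_a+W_a+kT_a)$. Finally, $\sum_a\tau_a\le k\sum_aT_a$.

\emph{Forced flushes.} Suppose a level of $a$ with weight $u$ receives tier $\ell$ at time $t_1$ and forces a flush at time $t_2$. No scheduled flush reached it in between, so $t_2<t_1+2^\ell$. Therefore $a$ uses time at least $u$ in $(t_1,t_1+2^\ell]$. By ineligibility, it uses less than $u/32$ in $(t_1-2^{\ell-1},t_1]$. Call $\lambda=u/2^\ell$ the \defn{density} of the flush. It is a power of two larger than $1/(2k)$.

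Fix $a$ and $\lambda$, and let $n_\ell$ count the forced flushes of order $\ell$ with this ladder and density. They all come from one level. Their times $t_1$ are more than $2^{\ell-1}$ apart, since otherwise the window $(t_1-2^{\ell-1},t_1]$ of a later one would contain the interval $(t_1,t_2]$ of an earlier one. Define
\[
\phi(x)=\min(x,\lambda/4),\qquad
\Phi_\ell=\int_{-\infty}^{\infty}\phi\bigl(A_a(t,\ell)/2^\ell\bigr)\,dt .
\]
Then $0\le\Phi_\ell\le T_a$, and $\Phi_\ell$ is nondecreasing in $\ell$ because $\phi$ is concave.

Divide the window $(t-2^{\ell+1},t]$ into eight equal parts, and let $p_1,\dots,p_8$ be the fractions of them used by $a$. Then $\Phi_{\ell+1}-\Phi_{\ell-2}$ is the integral over $t$ of the nonnegative quantity $\phi(\frac18\sum p_i)-\frac18\sum\phi(p_i)$. Take one of our flushes and any $t\in[t_1+2^\ell,\,t_1+3\cdot2^{\ell-1}]$. The average of the $p_i$ is at least $\lambda/2$. One part lies within $(t_1-2^{\ell-1},t_1]$ and has $p_i<\lambda/8$. So the integrand is at least $\lambda/64$. These ranges of $t$ are disjoint, and therefore
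\[
\Phi_{\ell+1}-\Phi_{\ell-2}\ \ge\ n_\ell\,2^\ell\lambda/128 .
\]
Summing over $\ell$ gives $\sum_\ell n_\ell2^\ell=O(T_a/\lambda)$. Summing over $\lambda$ gives $O(kT_a)$.
\end{proof}

\subsection{Making the Schedule Cost Oblivious}

Lemma~\ref{lem:schedule} bounds only a weighted sum of the charges. To bound each charge separately, we adjust the prices. Ladder $a$ has price $2^{e_a-J_a}$, where $e_a$ starts at $0$. Let $\beta=Ck$ for a large constant $C$.

We decrement $e_a$ after every $2^{J_a}$ steps of $a$. We increment $e_a$ once $a$ has been charged $\beta2^{J_a}$ since its previous increment, or since it opened. Pending increments are carried out in first-in, first-out order, before any further step, opening, or closing.

For the scheduler, a change of price closes the ladder and opens a new one with the same contents. This takes one flush, whose order and cost are computed at the larger price. A flush charges $a$ at most $2^{J_a}$, and an increment waits for $O(k)$ flushes. So $a$ is charged at most $2\beta2^{J_a}$ between increments.

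\begin{lemma}\label{lem:prices}
If ladder $a$ takes $S_a$ steps, then its total charge is $O(k)(S_a+2^{J_a}\log k)$.
\end{lemma}
\begin{proof}
Let $\Psi=\sum_a2^{e_a}$, summed over $k^2$ possible ladders, open or not. Let $\Psi^\uparrow$ and $\Psi^\downarrow$ be its total increase and decrease so far. Then $\Psi+\Psi^\downarrow=k^2+\Psi^\uparrow$.

An increment from $e$ raises $\Psi$ by $2^e$. It follows a charge of at least $\beta2^{J_a}$, incurred at exponents at least $e$. So the priced cost is at least $\beta\Psi^\uparrow$.

A decrement from $e$ lowers $\Psi$ by $2^{e-1}$. It follows $2^{J_a}$ steps at exponents at most $e$, which take time at most $2^e$. The steps since the last decrement take time at most $2^{e_a}$. So the total time is at most $2\Psi^\downarrow+\Psi$. The values $W_a$ at openings and price changes sum to $O(k^2+\Psi^\uparrow+\Psi^\downarrow)$.

Lemma~\ref{lem:schedule} now gives $\beta\Psi^\uparrow\le O(k)(k^2+\Psi^\uparrow)$, with a constant independent of $C$. For large $C$ this implies $\Psi^\uparrow\le k^2$, so $e_a\le\log(2k^2)$ at all times. Hence $a$ has at most $S_a/2^{J_a}+\log(2k^2)$ increments. This proves the lemma, and also shows that every cascade of increments ends.
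\end{proof}

\subsection{Narrowing the Ladders}

We now build a randomized ladder with expected width $O(\Lambda)$. The following lemma assumes that rebuilds are scheduled as above. Their timing then depends only on the sequence of steps, openings, and closings. The \defn{history}, defined below, includes this sequence.

\begin{lemma}\label{lem:narrow}
There is a randomized ladder that takes $O(1)$ steps per request, in amortized expectation. Outside of rebuilds, it moves $O(\Lambda^2)$ objects per request, also in amortized expectation. Between requests, and conditioned on the history, the expected number of objects in levels $0,\dots,j$ is $O(\Lambda2^j)$.
\end{lemma}

\subheading{Entropy and exchanges}
Write $w_x$ for the size of an object $x$, and $w(A)$ for the volume of a set $A$. For a set $U$ of live objects, let $\Ent(U)$ be the entropy of the volume $S$ of a uniformly random subset of $U$. Then $0\le\Ent(U)\le\Lambda$. For $x\notin U$ and an independent fair bit $\xi$, the difference $\Ent(U\cup\{x\})-\Ent(U)$ is the mutual information between $\xi$ and $S+\xi w_x$. So it lies in $[0,1]$, and by data processing it is nonincreasing in $U$.

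\begin{lemma}\label{lem:exchange}
Let $x\notin U$, and split $U$ uniformly at random into $A$ and $B$. The probability that no $A_0\subseteq A$ and $B_0\subseteq B$ satisfy $w(B_0)=w(A_0)+w_x$ is at most $\Ent(U\cup\{x\})-\Ent(U)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of subset sums of $U$, and let $S=w(A)$. The probability in question is $p=\Pr[S+w_x\notin\Sigma]$. Taking complements shows that also $p=\Pr[S-w_x\notin\Sigma]$. Let $R=S+\xi w_x$. If $R\notin\Sigma$ then $\xi=1$, and if $R-w_x\notin\Sigma$ then $\xi=0$. So $R$ determines $\xi$ with probability at least $p$, and the mutual information is at least $p$.
\end{proof}

Given \defn{rates} $q(y)\in[0,1]$, let $U$ contain each object $y$ independently with probability $q(y)$. Put
\[
F(q)=\E[\Ent(U)],\qquad \delta_q(x)=\E[\Ent(U\cup\{x\})-\Ent(U\setminus\{x\})].
\]
Changing $q(x)$ by $\theta$ changes $F$ by $\theta\delta_q(x)$. Also, $\delta_q(x)$ is nonincreasing in $q$, and $|\delta_q(x)-\delta_{q'}(x)|\le\|q-q'\|_1$.

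\subheading{Selecting helpers}
Let $\gamma=2^{-11}$. Suppose we are given rates $q$, a set $X$ on which $q$ vanishes, and $0<\theta\le\gamma$. The \defn{selection procedure} repeats the following until neither rule applies, breaking ties deterministically.
\begin{enumerate}
\item If some $x\in X$ that has never been selected has $\delta_q(x)>\gamma$, \defn{select} it by setting $q(x)=\theta$.
\item Otherwise, if some currently selected $x\in X$ has $\delta_q(x)>4\gamma$, \defn{reject} it by setting $q(x)=0$.
\end{enumerate}

\begin{lemma}\label{lem:select}
The procedure rejects $O(\Lambda/\theta)$ objects. At the end, every $x\in X$ that was not rejected has $\delta_q(x)\le4\gamma$.
\end{lemma}
\begin{proof}
The second claim is the stopping condition. Let $Y$ be the set that remains selected, and let $p$ be the number of rejections. Add the members of $Y$ to the initial rates in their order of selection. By monotonicity each raises $F$ by at least $\gamma\theta$, so $\gamma\theta|Y|\le\Lambda$.

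Just before a rejection, every object never selected has $\delta_q\le\gamma$. So each selection after the first rejection has $\delta_q\le\gamma+\theta$, and raises $F$ by at most $2\gamma\theta$. Each rejection lowers $F$ by at least $4\gamma\theta$. Hence $4\gamma\theta p\le\Lambda+2\gamma\theta(p+|Y|)$, which gives $p\le3\Lambda/(2\gamma\theta)$.
\end{proof}

\subheading{Pads and cells}
Let $D$ be a large constant power of two, and put $N_r=D2^r$ and $G=D\Lambda$. The levels contain numbered sets of objects called \defn{pads}. A pad is \defn{sealed} until a step opens it, after which it no longer exists. An object in a sealed pad is a \defn{helper}, and any other object is \defn{cargo}. Each level above $0$ is a sequence of \defn{cells}, and a cell stores some pads and some cargo contiguously.

Objects receive \defn{ranks} at rebuilds. A helper of rank $r$ has rate $q=1/N_r$, and cargo has rate $0$.

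\subheading{Rebuilding}
$\Rebuild(j)$ collects into a set $X$ the cargo of levels $0,\dots,j$ and the helpers of rank at most $j$. If $j=J$, it replaces all pads by $N_J$ empty ones. It redistributes the sealed pads of levels $0,\dots,j$ by number, so that levels $0,\dots,r$ have $N_r$ of them for each $r<j$. Then it does the following for $r=j,\dots,1$.
\begin{enumerate}
\item Run the selection procedure on $X$ with $\theta=1/N_r$. Give rank $r$ to the objects not rejected.
\item Put each object that remains selected into a uniformly random sealed pad of levels $0,\dots,r$.
\item Group the pads of level $r$, by number, into cells of $G$ to $2G$ pads. Use a single cell if there are fewer than $G$ pads. Each remaining object of $X$ that was not rejected becomes cargo in the cell of a uniformly random pad of level $r$.
\item Replace $X$ by the set of rejected objects.
\end{enumerate}
All random choices are independent. What remains of $X$ becomes cargo in level $0$.

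A step opens at most two pads. So levels $0,\dots,r$ always have between $N_r-2^{r+2}$ and $N_r$ sealed pads, and a freshly rebuilt level $r$ has at least $N_r/4$.

\subheading{Allocating and deallocating}
An insertion takes one step and adds cargo to level $0$. To delete $x$, we repeat the following step until $x$ is gone.

Locate $x$, and if it is a helper, turn it into cargo where it is. If $x$ is in level $0$, remove it. Otherwise, let $r$ be its rank. Say that a pair of pads $(A,B)$ \defn{serves} $x$ if $w(B_0)=w(A_0)+w_x$ for some sets $A_0\subseteq A$ and $B_0\subseteq B$ of helpers of rank at least $r$. Apply the first of these rules that fits.
\begin{enumerate}
\item Suppose that, given the history, two sealed pads of levels $0,\dots,r$ serve $x$ with probability less than $1/2$. Then \defn{wait} for level $r$, that is, take idle steps until it is rebuilt.
\item If the cell of $x$ has no sealed pad, wait for the level of that cell.
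\item Make a \defn{trial}. Open the first sealed pad $A$ of the cell and the first sealed pad $B$ of level $0$. Their objects are \defn{released}: they become cargo and keep their ranks. If $(A,B)$ serves $x$, the trial succeeds. Take the first suitable $A_0$ and $B_0$, delete $x$, exchange $A_0$ with $B_0$, and repack the cell. Whether or not the trial succeeds, take $\lceil(|A|+|B|)/\Lambda\rceil$ idle steps.
\end{enumerate}
An exchange preserves the length of the cell. It never puts an object in a level above its rank.

The \defn{history} records the steps and rebuilds of all ladders, the contents of the opened pads, and the locations found for requested objects. It determines the ranks, the set of helpers, and the cargo of each level. Given the history, the helpers are independent, and a helper of rank $r$ is uniform over the sealed pads of levels $0,\dots,r$. The random cargo placements not yet revealed are likewise independent and retain their distributions. These facts hold by induction, since every decision depends only on the history, and opening a pad reveals only which helpers are in it. In particular, the probability in rule 1 is the same for every pair of pads.

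\subheading{Analysis}
An \defn{era} of level $r$ lasts from one rebuild of that level to the next. It contains at most $2^r$ steps.

\begin{lemma}\label{lem:wait}
Let $r\ge1$, and condition on the history just before the first step of an era of level $r$. The probability that the ladder waits for level $r$ during this era is at most $4^{-r}/2$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of objects named by the ladder's next $2^r$ unfinished deletions. It is a fixed set, and it includes every object that we try to delete during the era.

\emph{Rule 1.} Fix $n=N_r/4$ disjoint pairs of sealed pads in levels $0,\dots,r$. Let $x\in Z$ have rank $r$. Say that a pair \defn{fails} if, at the start of the era, it cannot serve $x$ using only helpers outside $Z$. The helpers in $Z$ of rank at least $r$ have total rate at most $1/D$. Every other helper of rank at least $r$ lies in the pair with probability at least its rate, and is equally likely to be in either pad. By Lemmas~\ref{lem:exchange} and~\ref{lem:select}, the pair fails with probability at most $4\gamma+1/D\le2^{-8}$.

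For balls thrown independently into bins, the indicators of which ball lands in which bin are negatively associated~\cite{DR}. So the probability that several decreasing events on disjoint sets of bins all occur is at most the product of their probabilities. Let $\mathcal B$ be the event that at least $n/4$ pairs fail for some $x\in Z$ of rank $r$. Then
\[
\Pr[\mathcal B]\le2^r\cdot2^n\cdot2^{-8n/4}=2^{r-n}.
\]
At most $2^{r+1}\le n/4$ pairs lose a pad during the era. So, unless $\mathcal B$ occurs, at most a third of the intact pairs fail for any such $x$. Given the history, all intact pairs are equally likely to serve $x$. Hence rule 1 can apply only if $\Pr[\mathcal B\mid\text{history}]>1/6$. By Doob's maximal inequality, this ever happens with probability at most $6\cdot2^{r-n}\le4^{-r}/4$.

\emph{Rule 2.} A cell containing all the pads of the level has more than $2^r$ of them and cannot run out. Any other cell runs out only after at least $G$ trials in it. Consider the first $G$ of these. Each succeeds with conditional probability at least $1/2$. By Azuma's inequality, the probability that they all take place and at most $G/4$ succeed is at most $e^{-G/8}$.

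Each success deletes from the cell an object of $Z$. That object either started the era in the cell, or came as a helper of rank at least $r$ from a pad of level $0$ opened in one of these trials. Objects start in the cell independently, each with probability at most $8G/N_r$. In each trial, such helpers lie in the pad of level $0$ independently, each with conditional probability at most $2/N_r$. So each of these two counts $R$ of objects in $Z$ satisfies $\E[2^R]\le e^{8G/D}$, and exceeds $G/8$ with probability at most $e^{8G/D}2^{-G/8}$.

There are at most $2^r\le2^\Lambda$ cells, and $G=D\Lambda$. For large $D$, some cell runs out with probability at most $4^{-\Lambda}/4\le4^{-r}/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Order the current helpers by time of selection. Each had $\delta_q>\gamma$ at a time when all the earlier ones were already present at their current rates. By monotonicity, $\gamma\|q\|_1\le F(q)\le\Lambda$. So, given the history, each sealed pad has at most $2\|q\|_1=O(\Lambda)$ objects in expectation.

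\emph{Width.} Let $X_j$ consist of the cargo of levels $0,\dots,j$ and the helpers of rank at most $j$. After level $j+1$ is rebuilt, $|X_j|=O(\Lambda2^j)$ by Lemma~\ref{lem:select}. Lower rebuilds do not change $X_j$. A step adds at most one object apart from those it releases, and every $\Lambda$ released objects are followed by an idle step. So $|X_j|=O(\Lambda2^j)$ between requests and just before each trial. For $j=J$ this holds by the capacity of the ladder. All other objects in these levels lie in at most $N_j$ sealed pads.

\emph{Steps.} A deletion makes at most two trials in expectation, and each trial is followed by $O(1)$ idle steps in expectation. Let $S$ be the total number of steps. At most $S$ eras of each level contain a step, and each era of level $r$ has at most $2^r$ steps of waiting for that level. By Lemma~\ref{lem:wait}, the expected number of waiting steps is at most $\sum_{r\ge1}2^r(4^{-r}/2)\E[S]=\E[S]/2$. Hence $\E[S]$ is $O(1)$ per request. (To see that $\E[S]$ is finite, apply this argument to the first $t$ steps and let $t$ grow.)

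\emph{Moves.} A trial in level $r$ repacks at most one cell. The pads involved hold $O(G\Lambda)$ objects in expectation. The cargo placed in the cell by the last rebuild has expected cardinality $O(\Lambda2^r)\cdot8G/N_r=O(G\Lambda)$. Any other cargo was released or requested since then, and takes part in at most $2G$ trials before its level is rebuilt. So the amortized expected number of moves is $O(G\Lambda)=O(\Lambda^2)$ per request.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Use the ladders of Lemma~\ref{lem:narrow}, with $b=O(\Lambda)$. For the deterministic bound, use those of Lemma~\ref{lem:ladder} with $h=\Lambda$ and $b=O(\Lambda^2\log\Lambda)$. Fix a size class with $n\ge1$ insertions. Its ladders take $O(n)$ steps in expectation, and the steps themselves move $O(\Lambda^2n)$ objects in expectation.

Consider any request, and let $j$ be the highest level of a given ladder that is rebuilt during it. Every other move in this ladder concerns an object that ends the request in levels $0,\dots,j$. The history determines $j$, and the ladder is charged at least $2^j$. So the expected number of these moves is at most $\min(b,n)$ times the expected charge.

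The heights of the ladders of the class satisfy $\sum2^J=O(1+n/\Lambda)$. By Lemma~\ref{lem:prices}, the expected number of these moves is therefore
\[
\min(b,n)\cdot O(\Lambda)\bigl(n+(1+n/\Lambda)\log\Lambda\bigr)=O(b\Lambda n).\qedhere
\]
\end{proof}

\subsection*{Corollary: Linear Costs}

For linear costs, the dependence on $M$ can be removed by treating tiny objects separately, as in~\cite{FKSW}. We use Kuszmaul's theorem~\cite{Kuszmaul} in the following form (see also~\cite{FKSW,Jin}). Suppose that objects have size at most $\eta^4M$ and total volume $v\le(1-\eta)M$. Then a randomized allocator can keep them within $[0,v+\eta M]$ while moving, in expectation, $O(\log(1/\eta))$ times the size of each requested object.

\begin{corollary}\label{cor:linear}
Suppose that the volume never exceeds $(1-\eps)M$, where $0<\eps\le1/2$. There is a randomized reallocator with footprint at most $V+\eps M$ whose expected total moved volume is $O(\log^2(1/\eps))$ times the total inserted volume.
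\end{corollary}
\begin{proof}
Let $\eta=\eps/20$. Round the sizes above $\eta^4M$ up to multiples of $\eta^5M$, which adds at most $\eta M$ to the volume. In this unit, these objects have volume at most $\eta^{-5}$. Theorem~\ref{thm:bounded} keeps them in a prefix without gaps, with overhead $O(\log^2(1/\eps))$.

Give the other objects, of volume $v$, to Kuszmaul's allocator, and cut its address space into pages of length $\eta M$. Divide the real address space into frames of length $(\eta+\eta^4)M$. Keep between $v/(\eta M)+1$ and $v/(\eta M)+3$ pages, in any order, in consecutive frames. These frames start between zero and two frame lengths after the prefix ends.

Begin in the middle of both ranges, and change the number of pages or the first frame only when forced. Each change by one moves at most one page. There are $O(1)$ changes per $\eta M$ of requested volume, amortized. The footprint is at most $V+8\eta M$.
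\end{proof}

\subheading{Lower bound and the remaining gap}
Farach-Colton et al.~\cite{FKSW} show that keeping the footprint within $V+\eps M$ requires amortized overhead $\Omega(\log(1/\eps))$, even for linear costs and offline algorithms. Their bound also applies to footprint $(1+\eps)V$. Together with Theorem~\ref{thm:main}, it shows that the optimal cost-oblivious ratio is $(\log(1/\eps))^{\Theta(1)}$, with exponent between $1$ and $8$. In the setting of Corollary~\ref{cor:linear}, the exponent is between $1$ and $2$. Whether $O(\log(1/\eps))$ is achievable in either setting remains open.

\end{document}
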